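\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),leftmargin=6ex}

\newcommand{\Ex}{\mathbf{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\ta}{\widetilde a}
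\newcommand{\ic}{\mathrm{ic}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\hn}[1]{\Vert #1\Vert_{H^1}}

\title[Weakly Inhomogeneous ASEP: a Short Proof]{A Short Proof of the SPDE Limit of Weakly Inhomogeneous ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the G\"artner transform of ASEP on a ring, with weakly inhomogeneous bond rates, converges to the Stochastic Heat Equation with a rough spatial potential. This limit is due to Corwin and Tsai. All the semigroup bounds we need follow from one inequality for a quadratic form. The self-averaging of the quadratic variation is read off from the evolution equation for the square of the transform.

The original statement needs a correction. The potential is produced by the reciprocals of the rates, and the published form fails for i.i.d.\ and for some alternating inhomogeneities. We prove the corrected theorem, under weaker regularity hypotheses. It gives the published conclusion when the sum of the squared inhomogeneities tends to zero. For deterministic environments and positive initial data, we show that this condition is also necessary.
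\end{abstract}

\maketitle

\section{Introduction}

This article is about the Asymmetric Simple Exclusion Process (ASEP) on a ring whose bonds run at slightly different speeds. Corwin and Tsai \cite[Theorem~1.7]{CT} found that, under weak asymmetry, such a system is described by the Stochastic Heat Equation (SHE) with an additional potential that is rough in space and constant in time. Our purpose is to give a short proof of this limit.

The theorem cannot be proved exactly as it is stated in \cite{CT}, because in that form it is false: a term quadratic in the inhomogeneity is missing from the potential. Example~\ref{ex:alt} exhibits this term by a computation with a $2\times2$ matrix. We therefore prove a corrected statement, Theorem~\ref{thm:main}. It yields the conclusion of \cite{CT} whenever the missing term vanishes in the limit. For deterministic environments and positive initial data, that conclusion holds in no other case (Corollary~\ref{cor:CT}).

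We begin with the model. Let $N$ be even, and place $N/2$ particles on $\T:=\mathbb Z/N\mathbb Z$, at most one per site. The bond $(x,x+1)$ has a speed $\ta(x)=1+a(x)>0$, which may be random and may depend on $N$. Given the speeds, the bond carries two independent Poisson clocks, of rates $r\ta(x)$ and $\ell\ta(x)$. At a ring of the first, a particle at $x$ moves to $x+1$ if that site is empty. The second governs moves from $x+1$ to $x$ in the same way. Write $\eta(t,x)\in\{0,1\}$ for the occupation variables. The \textbf{height function} has $h(0,0)=0$ and
\[
h(t,x)-h(t,x-1)=2\eta(t,x)-1,\qquad x\in\T .
\]
A move across $(x,x+1)$ changes $h(t,x)$ by $-2$ if it is to the right and by $+2$ if it is to the left.

Under \textbf{weak asymmetry}, the \textbf{G\"artner transform} $Z$ and its scaled version $Z_N$ are given by
\begin{equation}\label{eq:Z}
\begin{gathered}
\ell:=\tfrac12(1+N^{-1/2}),\qquad r:=\tfrac12(1-N^{-1/2}),\qquad \nu:=1-2\sqrt{r\ell},\\
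Z(t,x):=(r/\ell)^{h(t,x)/2}e^{\nu t},\qquad Z_N(t,x):=Z(N^2t,Nx).
\end{gathered}
\end{equation}
We interpolate $Z_N(t,\cdot)$ linearly, so that it is a function on $\cT:=\mathbb R/\mathbb Z$. For $\ta\equiv1$, G\"artner \cite{Gar} showed that $Z$ has a linear drift, and Bertini and Giacomin \cite{BG} proved, on the line, that it converges to the SHE. Corwin and Tsai observed that the drift stays linear for general $\ta$.

The bonds act like resistors in series, so the relevant quantities are the $1/\ta(x)$. Let $H^1$ be the Sobolev space on $\cT$, let $H^{-1}$ be its dual, and set
\begin{equation}\label{eq:muN}
\mu_N:=\frac12\sum_{x\in\T}\Big(\frac1{\ta(x)}-1\Big)\delta_{x/N}\in H^{-1}.
\end{equation}

\begin{assumption}\label{as:main}
In probability, $\max_x|a(x)|\to0$, and $\mu_N\to\mu$ in $H^{-1}$ for some possibly random $\mu$.
\end{assumption}

For comparison, here is the hypothesis of \cite{CT}.

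\begin{assumption}[{\cite[Assumption~1.1]{CT}}]\label{as:CT}
There are constants $c<\infty$ and $u>0$ such that the following hold.
\begin{enumerate}
\item $1/c\le\ta\le c$.
\item The maximum over arcs $I\subset\T$ of $(|I|/N)^{-u}|\sum_{y\in I}a(y)|$ is tight as $N\to\infty$.
\item The linear interpolation of $x\mapsto-\frac12\sum_{0<y\le Nx}a(y)$ converges in probability, uniformly on $[0,1-\frac1N)$, to a possibly random $u$-H\"older function $\cA$ on $[0,1]$.
\end{enumerate}
\end{assumption}

The derivative of $\cA$ is the element $\cA'(f):=f(1)\cA(1)-\int_0^1f'\cA\,dx$ of $H^{-1}$. The two assumptions are linked by the identity $1/\ta-1=-a+a^2/\ta$, which gives
\begin{equation}\label{eq:split}
\mu_N=\alpha_N+v_N,\qquad
\alpha_N:=-\frac12\sum_{x\in\T}a(x)\delta_{x/N},\qquad
v_N:=\frac12\sum_{x\in\T}\frac{a(x)^2}{\ta(x)}\delta_{x/N}.
\end{equation}
Assumption~\ref{as:CT} makes $\alpha_N$ converge to $\cA'$. It does not make $v_N$ small.

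The limiting equation is
\begin{equation}\label{eq:spde}
\partial_t\cZ=\cH\cZ+\xi\cZ,\qquad \cH:=\tfrac12\partial_{xx}+\mu,
\end{equation}
where $\xi$ is a spacetime white noise independent of $\mu$. As in \cite{FN,CT}, the operator $\cH$ is defined by its quadratic form; see Section~\ref{s:sg}. Let $\cQ(t;x,y)$ be the kernel of $\cQ(t):=e^{t\cH}$. A \textbf{mild solution} with initial condition $\cZ^\ic$ is an adapted continuous random field such that, almost surely for each $t>0$ and $x\in\cT$,
\begin{equation}\label{eq:mild}
\cZ(t,x)=\cQ(t)\cZ^\ic(x)+\int_0^t\!\!\int_\cT\cQ(t-s;x,y)\cZ(s,y)\,\xi(ds,dy).
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:main} hold. Suppose that the initial conditions are deterministic and that $Z_N(0,\cdot)\to\cZ^\ic$ in $C(\cT)$. Then \eqref{eq:spde} has a unique mild solution $\cZ$ with initial condition $\cZ^\ic$, and for every $T<\infty$,
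\[
Z_N\Longrightarrow\cZ\quad\text{in }D([0,T],C(\cT)).
\]
\end{theorem}

The assertion of \cite[Theorem~1.7]{CT} is that this convergence holds with $\mu=\cA'$, under Assumption~\ref{as:CT} and an additional H\"older bound on the initial data. The next result says when it is true. It does not need the H\"older bound.

\begin{corollary}\label{cor:CT}
Let Assumption~\ref{as:CT} hold, with initial conditions as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $\sum_xa(x)^2\to0$ in probability, then $Z_N\Rightarrow\cZ$ with $\mu=\cA'$.
\item More generally, if $v_N$ converges weakly, in probability, to a finite measure $v$, then $Z_N\Rightarrow\cZ$ with $\mu=\cA'+v$.
\item Suppose that the environment is deterministic and $\min\cZ^\ic>0$. If $Z_N\Rightarrow\cZ$ with $\mu=\cA'$, then $\sum_xa(x)^2\to0$.
\end{enumerate}
\end{corollary}

The following environments are those of \cite[Examples~1.3--1.5]{CT}. They all satisfy Assumption~\ref{as:CT}.

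\begin{example}[i.i.d.\ and fractional inhomogeneities]\label{ex:iid}
Let $a(x)=N^{-1/2}b(x)$, where the $b(x)$ are i.i.d., bounded and centered, with variance $\sigma^2>0$. By the law of large numbers, $v=\frac12\sigma^2dx$. The limit of $Z_N$ is therefore $e^{\sigma^2t/2}$ times the one stated in \cite{CT}. If instead the $a(x)$ are the truncated increments of a fractional Brownian motion of Hurst index $\alpha$, then $\Ex\sum_xa(x)^2\le N^{1-2\alpha}$, and part (a) applies when $\alpha>\frac12$.
\end{example}

\begin{example}[Alternating inhomogeneities]\label{ex:alt}
Let $a(x)=(-1)^xN^{-\delta}$ with $\delta>0$, and let the particles initially occupy every other site. Then $\cA\equiv0$ and $\cZ^\ic\equiv1$, so \cite{CT} predicts the ordinary SHE, whose mean is $1$. Since $\sum_xa(x)^2=N^{1-2\delta}$, Corollary~\ref{cor:CT} shows that this is correct if and only if $\delta>\frac12$.

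The discrepancy can be seen by hand. By Lemma~\ref{lem:eq}, or by \cite[Section~2]{CT}, the mean of $Z$ evolves under $\bH:=\sqrt{r\ell}\,\ta\Delta-\nu a$, where $\Delta$ is the discrete Laplacian. We have
\[
\bH1=-\nu a,\qquad \bH a=-4\sqrt{r\ell}\,a-(4\sqrt{r\ell}+\nu)N^{-2\delta}.
\]
So on the span of $1$ and $a$, the operator $\bH$ has trace $-4\sqrt{r\ell}$ and determinant $-N^{-1-2\delta}$. Its larger eigenvalue there is $\lambda\sim\frac12N^{-1-2\delta}$, with eigenfunction $1+O(N^{-1})a$. As $e^{t\bH}$ preserves order,
\[
\Ex Z_N(t,x)=(1+o(1))e^{N^2\lambda t},\qquad N^2\lambda\sim\tfrac12N^{1-2\delta}.
\]
For $\delta=\frac12$ the mean tends to $e^{t/2}$, and $Z_N(t,x)$ is uniformly integrable by Proposition~\ref{prop:mom}. For $\delta<\frac12$ the mean diverges.
\end{example}

\begin{remark}
The term $v_N$ is lost in the proof of \cite[Lemma~4.9]{CT}. That proof needs the gradient of the kernel of an inhomogeneous walk, taken in the \emph{end} point $x$, to decay in time as for the simple walk. The estimate it invokes, \cite[Proposition~3.2(g)]{CT}, does not give this decay. The decay fails in general, because the kernel relaxes to a multiple of the rough function $1/\ta(x)$.
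\end{remark}

\begin{remark}
A spatially constant discrepancy can be absorbed in the centering. Let $\gamma_N\to1$. Apply Theorem~\ref{thm:main} to the speeds $\ta/\gamma_N$ and run time at speed $\gamma_N$. This shows that the theorem holds with $\gamma_N\nu$ in place of $\nu$ in the definition of $Z$, and $\gamma_N/\ta$ in place of $1/\ta$ in \eqref{eq:muN}. The potential $\cA'$ is then recovered by taking $\gamma_N=1-\sigma^2/N$ in the i.i.d.\ example, and $\gamma_N=1-N^{-2\delta}$ in the alternating one, for every $\delta>0$.
\end{remark}

\subsection*{Steps in the proof of Theorem~\ref{thm:main}}
We keep the scheme of \cite{BG,CT}: moment bounds from the mild equation, tightness, and a martingale problem. The linear equation for $Z$ and the use of eigenfunctions of $\cH$ as test functions are from \cite{CT}. Two steps account for most of the length of that paper, and we replace both.
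\begin{enumerate}[label=\roman*)]
\item \emph{The semigroups.} In \cite[Sections~3--4]{CT} these are controlled by two successive series expansions. We use instead that the discrete operator is symmetric for the weights $1/\ta$. On piecewise linear functions, its quadratic form is a small perturbation of the form of $\cH$. The spectral theorem and the Sobolev inequality then give every bound we need.

These tools are classical. Forms with distributional potentials appear in \cite{FN,MM}, and are used for limits of tridiagonal matrices in \cite{RRV}. Deducing kernel bounds from form inequalities goes back to Nash \cite{Nash}, whose method Yang \cite{Yang} applied to ASEP with slow bonds. Lemma~\ref{lem:test} is the first Strang lemma of finite element theory \cite[Section~4.1]{Cia}.

\item \emph{Self-averaging.} The quadratic variation of $Z$ contains a term $\chi Z^2$, where $\chi=\pm1$ records whether two neighboring sites differ. One must show that this term averages to zero. The `key estimate' of \cite{BG} does so by iterating an integral inequality for conditional expectations. It is adapted in \cite{CST,Lab} and in \cite[Section~6.3]{CT}. Other routes use hydrodynamic replacement \cite{DT} or two-point duality \cite{CGST}.

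We observe that $\chi Z^2$ also occurs in the drift of $Z^2$, multiplied by $N$. After testing against a smooth function, all the other terms in that equation are $o(N)$. Dividing by $N$ finishes the proof. Drift terms of this type are familiar from transforms that do not match the rates, as in \cite{DT,Yang}, where they are errors to be estimated. We have not seen the equation for $Z^2$ used in the present way.
\end{enumerate}

\subsection*{Further directions}
The argument in ii) is local, and it may shorten other derivations of the KPZ equation. We do not describe the behavior of the system when the mass of $v_N$ diverges unevenly in space. We also do not prove Corollary~\ref{cor:CT}(c) for laws averaged over a general random environment.

\subsection*{Outline}
Section~\ref{s:eq} derives the equations for $Z$ and $Z^2$, and Section~\ref{s:sg} treats the semigroups. Tightness is proved in Section~\ref{s:mom}, and the limit is identified in Section~\ref{s:pf}. Section~\ref{s:cor} proves Corollary~\ref{cor:CT}. No result of \cite{CT} is used in the proofs.

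\subsection*{Notation}
We write $(f,g)$ and $\nm f$ for the inner product and norm of $L^2(\cT)$, and $\hn f^2:=\nm f^2+\nm{f'}^2$. Angle brackets denote predictable quadratic variation. Functions on $\T_N:=N^{-1}\T\subset\cT$ are identified with their linear interpolations, which form a space $V_N\subset H^1$. From now on, $\sum_x$ runs over $\T_N$. We set $w(x):=1/\ta(Nx)$ and
\[
(f,g)_N:=\frac1N\sum_xw(x)f(x)g(x),\qquad
\Delta_Nf(x):=N^2\big(f(x+\tfrac1N)+f(x-\tfrac1N)-2f(x)\big).
\]
Constants $c$ may change from line to line. They may depend on $T$, on a moment exponent $p$, and on the sequences of environments and initial data, but not on $N$. The symbol $o(1)$ denotes a quantity whose absolute value is bounded by a deterministic sequence tending to zero.

\section{Microscopic Equations for $Z$ and $Z^2$}\label{s:eq}

It suffices to prove Theorem~\ref{thm:main} for deterministic environments. Indeed, every subsequence has a further subsequence along which Assumption~\ref{as:main} holds almost surely. Along it we may condition on the environment and then use dominated convergence. So in Sections~\ref{s:eq}--\ref{s:pf} the environment and $\mu$ are deterministic. We take $N$ large, so that $\frac12\le w\le2$, and we take $T$ to be an integer. Note that $\kappa:=2N\nu\to1$.

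For $x\in\T_N$, let $\chi(t,x):=1$ if $\eta(N^2t,Nx)\ne\eta(N^2t,Nx+1)$, and $\chi(t,x):=-1$ otherwise. Define an operator on $V_N$ by
\begin{equation}\label{eq:HN}
\bH_N:=w^{-1}\big(\sqrt{r\ell}\,\Delta_N+N^2\nu\,(w-1)\big).
\end{equation}

\begin{lemma}\label{lem:eq}
At each $x\in\T_N$,
\begin{align}
dZ_N&=\bH_NZ_N\,dt+dM,\label{eq:Z1}\\
w\,d(Z_N^2)&=\tfrac12\Delta_N(Z_N^2)\,dt+N(\chi+o(1))Z_N^2\,dt+w\,d\widetilde M.\label{eq:Z2}
\end{align}
Here $M(\cdot,x)$ and $\widetilde M(\cdot,x)$ are integrals against the compensated clocks of the bond $(Nx,Nx+1)$, so martingales at different sites are orthogonal. Moreover,
\begin{equation}\label{eq:qv}
d\langle M(\cdot,x)\rangle=N(1+\chi+o(1))Z_N^2\,dt,\qquad
d\langle\widetilde M(\cdot,x)\rangle\le cNZ_N^4\,dt .
\end{equation}
The jumps of $M(\cdot,x)$ occur at rate at most $cN^2$ and have size at most $cN^{-1/2}Z_N(t-,x)$.
\end{lemma}

\begin{proof}
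We compute in the unscaled variables. Let $L$ be the generator of the height function, and put $\e:=\ell-r=N^{-1/2}$. Using $r+\ell=1$, we obtain the last four rows of the following table from the first three.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
(\eta(x),\eta(x+1))&(1,0)&(0,1)&(0,0)\text{ or }(1,1)\\\hline
\text{jump rate of }Z(x)&r\ta(x)&\ell\ta(x)&0\\
\text{factor by which }Z(x)\text{ jumps}&\ell/r&r/\ell&\\
Z(x\pm1)/Z(x)&\text{both }\sqrt{\ell/r}&\text{both }\sqrt{r/\ell}&\sqrt{\ell/r}\text{ and }\sqrt{r/\ell}\\\hline
LZ/(\ta Z)&\e&-\e&0\\
\sqrt{r\ell}\,\Delta Z/Z&\nu+\e&\nu-\e&\nu\\\hline
L(Z^2)/(\ta Z^2)&\e/r&-\e/\ell&0\\
\frac12\Delta(Z^2)/Z^2&\e/r&-\e/\ell&\e^2/(2r\ell)
\end{array}
\]
Hence
\[
LZ=\ta\big(\sqrt{r\ell}\,\Delta Z-\nu Z\big),\qquad
L(Z^2)=\ta\Big(\tfrac12\Delta(Z^2)-\frac{1-\chi}{4r\ell N}Z^2\Big).
\]
The factor $e^{\nu t}$ adds $\nu Z$ and $2\nu Z^2$ to these drifts. Speeding up time by $N^2$ gives \eqref{eq:Z1}. It also gives \eqref{eq:Z2}, where the coefficient of $Z_N^2\,dt$ is
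\[
N\Big(\kappa w-\frac{1-\chi}{4r\ell}\Big)=N(\chi+o(1)).
\]
In the three columns, the scaled bracket of $M$ grows at rate $N\ta Z_N^2$ times $1/r$, $1/\ell$ and $0$ respectively. This is the first part of \eqref{eq:qv}. The remaining claims follow from the first two rows. Finally, $|h(t,x)-h(0,x)|$ is at most twice a Poisson variable. So for fixed $N$ all moments of $Z_N$ are bounded on $[0,T]$, and $M,\widetilde M$ are true martingales.
\end{proof}

\section{The Semigroups $\cQ(t)$ and $\bQ_N(t)$}\label{s:sg}

We use the elementary inequalities
\begin{equation}\label{eq:sob}
\nm f_\infty^2\le3\nm f\,\hn f,\qquad |f(x)-f(y)|\le|x-y|^{1/2}\hn f .
\end{equation}
The first comes from $f(x)^2\le\nm f^2+2\nm f\nm{f'}$, and the second from Cauchy--Schwarz. In particular, $\hn{fg}\le c\hn f\hn g$.

\subsection{Macroscopic}
By \eqref{eq:sob} and Young's inequality,
\[
|\mu(f^2)|\le2\nm\mu_{H^{-1}}\nm f_\infty\hn f\le c\nm f^{1/2}\hn f^{3/2}\le\tfrac14\hn f^2+c\nm f^2 .
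\]
We may therefore fix $K$ so that the form $B(f,g):=\frac12(f',g')-\mu(fg)+K(f,g)$ satisfies
\begin{equation}\label{eq:coer}
c^{-1}\hn f^2\le B(f,f)\le c\hn f^2,\qquad f\in H^1 .
\end{equation}
By definition, $K-\cH$ is the self-adjoint operator on $L^2(\cT)$ associated with this closed form. For $\mu=\cA'$ this is the definition used in \cite{CT}.

Since $H^1$ embeds compactly in $L^2$, there is an orthonormal basis of eigenfunctions $\phi_n\in H^1$, with $\cH\phi_n=\lambda_n\phi_n$ and $\lambda_n<K$. Their linear span $\sE$ is dense in $H^1$, because $B(f,\phi_n)=(K-\lambda_n)(f,\phi_n)$.

\subsection{Microscopic}
For $f,g\in H^1$, set
\[
B_N(f,g):=\sqrt{r\ell}\,(f',g')-\kappa\,\mu_N(fg)+K(f,g)_N .
\]
Summation by parts in \eqref{eq:HN} shows that
\[
B_N(f,g)=(f,(K-\bH_N)g)_N,\qquad f,g\in V_N .
\]
In particular, $\bH_N$ is self-adjoint for $(\cdot,\cdot)_N$. We have $\nm f^2\le\frac1N\sum_xf(x)^2\le3\nm f^2$ on $V_N$, so this inner product is equivalent to that of $L^2$, uniformly in $N$.

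The Riemann sum of $fg$ differs from its integral by at most $N^{-1}\nm{(fg)'}_{L^1}$. Together with Assumption~\ref{as:main}, this gives
\begin{equation}\label{eq:close}
|(f,g)_N-(f,g)|+|B_N(f,g)-B(f,g)|\le o(1)\hn f\hn g,\qquad f,g\in H^1 .
\end{equation}
Hence $B_N$ also satisfies \eqref{eq:coer} for large $N$.

\begin{lemma}\label{lem:test}
For each $\varphi\in\sE$ there are $\varphi_N\in V_N$ such that $\varphi_N\to\varphi$ and $\bH_N\varphi_N\to\cH\varphi$ uniformly.
\end{lemma}

\begin{proof}
By linearity we may assume $\cH\varphi=\lambda\varphi$. Let $\psi_N\in V_N$ agree with $\varphi$ on $\T_N$. Then $\psi_N\to\varphi$ in $H^1$, since $\psi_N'$ is obtained by averaging $\varphi'$ over lattice cells. Put $\varphi_N:=(K-\lambda)(K-\bH_N)^{-1}\psi_N$. For $g\in V_N$, two applications of \eqref{eq:close} give
\[
B_N(\varphi_N,g)=(K-\lambda)(\psi_N,g)_N=B(\varphi,g)+o(1)\hn g=B_N(\psi_N,g)+o(1)\hn g .
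\]
Take $g=\varphi_N-\psi_N$ and use \eqref{eq:coer} for $B_N$. We obtain $\varphi_N\to\varphi$ in $H^1$, hence uniformly. Finally, $\bH_N\varphi_N=K\varphi_N-(K-\lambda)\psi_N\to\lambda\varphi$.
\end{proof}

\subsection{Kernel bounds}
We treat both semigroups at once. Let $Q(t)$ be either $\cQ(t)$ on $L^2(\cT)$ with inner product $(\cdot,\cdot)$, or $\bQ_N(t):=e^{t\bH_N}$ on $V_N$ with inner product $(\cdot,\cdot)_N$. For $t>0$, let $q_t(x,\cdot)$ be the element of that Hilbert space which represents $f\mapsto Q(t)f(x)$. Its existence is part of the next proposition. In the first case, $q_t(x,y)=\cQ(t;x,y)$. Set $q_t:=0$ for $t\le0$.

\begin{proposition}\label{prop:sg}
Let $t,t'\in[0,T]$ and $x,x'\in\cT$, and write $\rho:=|x-x'|^{1/2}+|t-t'|^{1/4}$.
\begin{enumerate}
\item $\nm{Q(t)f}_\infty\le c\hn f$ and $|Q(t)f(x)-Q(t')f(x')|\le c\rho\hn f$.
\item $\nm{q_t(x,\cdot)}^2\le ct^{-1/2}$.
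\item $\int_0^T\nm{q_{t-s}(x,\cdot)-q_{t'-s}(x',\cdot)}^2\,ds\le c\rho$.
\item In the discrete case, $\nm{\bQ_N(t)f}_\infty\le c\nm f_\infty$ and $0\le q_t\le cN$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be $K-\cH$ or $K-\bH_N$, so that $Q(t)=e^{Kt}e^{-tA}$. By \eqref{eq:coer}, we have $A\ge c^{-1}$, and $\nm{A^{1/2}f}$ is comparable to $\hn f$. For $\lambda\ge c^{-1}$,
\[
e^{-t\lambda}\le1,\qquad \lambda^{1/2}e^{-t\lambda}\le t^{-1/2},\qquad |e^{(K-\lambda)t}-e^{(K-\lambda)t'}|\le c|t-t'|^{1/2}\lambda^{1/2}.
\]
The spectral theorem turns these into
\begin{equation}\label{eq:spec}
\begin{gathered}
\nm{Q(t)f}\le c\nm f,\qquad \hn{Q(t)f}\le c\hn f,\qquad \hn{Q(t)f}\le ct^{-1/2}\nm f,\\
\nm{Q(t)f-Q(t')f}\le c|t-t'|^{1/2}\hn f .
\end{gathered}
\end{equation}
Part (a) follows from \eqref{eq:sob} and the second and fourth of these bounds. The first and third give $\nm{Q(t)f}_\infty\le ct^{-1/4}\nm f$, which is (b).

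For (c), let $t\le t'$. Suppose first that $u:=t-s>0$. Applying (a) to $Q(u)f$, at times $0$ and $t'-t$, gives
\[
|Q(t-s)f(x)-Q(t'-s)f(x')|\le c\rho\,u^{-1/2}\nm f .
\]
By (b), the left side is also at most $cu^{-1/4}\nm f$. Multiplying the two bounds shows that the integrand in (c) is at most $c\rho\,u^{-3/4}$, which is integrable. The range $t\le s\le t'$ contributes at most $c|t'-t|^{1/2}\le c\rho$, by (b).

For (d), the off-diagonal entries of $\bH_N$ are nonnegative, so $\bQ_N(t)$ preserves order. Thus $|\bQ_N(t)f|\le\nm f_\infty\bQ_N(t)1\le c\nm f_\infty$ by (a). Taking $f$ to be the indicator of a site gives the bound on $q_t$.
\end{proof}

We will need a form of Gronwall's lemma. The operator $Je(t):=\int_0^t(t-s)^{-1/2}e(s)\,ds$ satisfies $J^2e(t)=\pi\int_0^te$. Consequently $(cJ)^n1\to0$ uniformly on $[0,T]$, and for bounded $e\ge0$ and a constant $b\ge0$,
\begin{equation}\label{eq:gron}
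e\le b+cJe\text{ on }[0,T]\quad\Longrightarrow\quad e\le c'b\text{ on }[0,T],
\end{equation}
where $c'$ depends only on $c$ and $T$.

\begin{proposition}\label{prop:uniq}
Two mild solutions with the same noise and initial condition coincide. A mild solution with $\sup_{t\le T,x}\Ex\cZ(t,x)^2<\infty$ is a measurable function of $\xi$, and this function does not depend on the probability space.
\end{proposition}

\begin{proof}
Given two solutions $\cZ,\cZ'$, let $\theta$ be the first time that either has supremum norm at least $\Lambda$. Put $e(t):=\sup_x\Ex[(\cZ-\cZ')^2(t,x)\ind_{t<\theta}]$. The It\^o isometry and Proposition~\ref{prop:sg}(b) give $e\le cJe$, so $e=0$. Now let $\Lambda\to\infty$.

For the second claim, let $\cZ_n$ be the Picard iterates of \eqref{eq:mild}, starting from $\cZ_0=0$. In the same way, $e_n(t):=\sup_x\Ex(\cZ-\cZ_n)^2(t,x)$ satisfies $e_{n+1}\le cJe_n$. Hence $\cZ_n\to\cZ$ in mean square.
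\end{proof}

\section{Moment bounds and tightness}\label{s:mom}

Write $Z_N=D_N+Y_N$, where $D_N(t):=\bQ_N(t)Z_N(0)$. By \eqref{eq:Z1} and Duhamel's formula, almost surely for each $t$ and $x$,
\[
Y_N(t,x)=\int_0^t\big(q_{t-s}(x,\cdot),dM(s)\big)_N .
\]
We use Kunita's inequality \cite[Theorem~4.4.23]{App}: if $X$ is the integral of a predictable process against a compensated Poisson random measure and $p\ge2$, then
\[
\Ex|X(T)|^p\le c_p\Big(\Ex\big[\langle X\rangle(T)^{p/2}\big]+\Ex\sum_{s\le T}|X(s)-X(s-)|^p\Big).
\]
Fix $p\ge2$ and set $m(t):=\max_x\Ex Z_N(t,x)^p$.

\begin{lemma}\label{lem:BDG}
Let $g:[0,T]\to V_N$ be deterministic, with $|g|\le cN$, and put $G:=\int_0^T\nm{g_s}^2ds$. Then
\[
\Ex\Big|\int_0^T(g_s,dM(s))_N\Big|^p\le c\,(G+N^{-1})^{p/2-1}\int_0^T\nm{g_s}^2m(s)\,ds .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:qv}, the bracket is at most $c\int_0^T\frac1N\sum_xg_s(x)^2Z_N(s,x)^2ds$. By H\"older's inequality, its $(p/2)$-th moment is at most $cG^{p/2-1}\int_0^T\nm{g_s}^2m(s)\,ds$.

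The jumps due to site $x$ have size at most $cN^{-3/2}|g_s(x)|Z_N(s-,x)$ and rate at most $cN^2$. Since $|g|^p\le cN^{p-2}g^2$, the jump term in Kunita's inequality is at most
\[
cN^{2-3p/2}\int_0^T\sum_x|g_s(x)|^p\,m(s)\,ds\le cN^{1-p/2}\int_0^T\nm{g_s}^2m(s)\,ds.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:mom}
For $t,t'\in[0,T]$ and $x,x'\in\T_N$, with $\rho$ as in Proposition~\ref{prop:sg},
\[
\Ex Z_N(t,x)^p\le c,\qquad \Ex|Y_N(t,x)-Y_N(t',x')|^p\le c\,(\rho+N^{-1})^{p/2}.
\]
\end{proposition}

\begin{proof}
Proposition~\ref{prop:sg}(d) gives $|D_N|\le c$. Lemma~\ref{lem:BDG} with $g_s=q_{t-s}(x,\cdot)$ and Proposition~\ref{prop:sg}(b) then give $m\le c+cJm$. As $m$ is bounded for each fixed $N$, \eqref{eq:gron} yields the first bound. For the second, take $g_s=q_{t-s}(x,\cdot)-q_{t'-s}(x',\cdot)$ and use Proposition~\ref{prop:sg}(c).
\end{proof}

\begin{corollary}\label{cor:tight}
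The sequence $Z_N$ is tight in $D([0,T],C(\cT))$, and its limit points are continuous.
\end{corollary}

\begin{proof}
Let a hat denote linear interpolation in time from the grid $N^{-2}\mathbb Z$. Distinct points of $N^{-2}\mathbb Z\times\T_N$ have $\rho\ge N^{-1/2}$. So on this grid Proposition~\ref{prop:mom} gives
\[
\big(\Ex|Y_N(t,x)-Y_N(t',x')|^p\big)^{1/p}\le c\big(|x-x'|^{1/4}+|t-t'|^{1/8}\big),
\]
and the same bound holds everywhere for $\widehat Y_N$. Since $\widehat Y_N(0)=0$, Kolmogorov's criterion with $p>16$ shows that $\widehat Y_N$ is tight in $C([0,T]\times\cT)$.

Next, let $f$ be smooth and let $f_N\in V_N$ be its interpolant. The functions $\bQ_N(t)f_N(x)$ are bounded and equicontinuous, by Proposition~\ref{prop:sg}(a). By part (d), they are within $c\nm{\cZ^\ic-f}_\infty+o(1)$ of $D_N$. As $f$ is arbitrary, the sequences $D_N$ and $\widehat D_N$ are precompact. Hence $\widehat Z_N$ is tight in $C([0,T]\times\cT)$.

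It remains to compare $Z_N$ with $\widehat Z_N$. The number of rings at one bond during one step of the time grid is Poisson with mean at most $2$. With probability at least $1-cN^3e^{-N^{1/4}}$, all $TN^3$ of these numbers are at most $N^{1/4}$. On this event $\log Z_N(\cdot,x)$ varies by at most $cN^{-1/4}$ within each step, so $|Z_N-\widehat Z_N|\le cN^{-1/4}\sup\widehat Z_N$. The right side tends to zero in probability.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:pf}

Let $\cZ$ be a limit point of $Z_N$, and pass to a subsequence converging to it. Then $\cZ(0)=\cZ^\ic$, and $\cZ$ has bounded moments of all orders by Fatou's lemma. We will show that $\cZ$ is a mild solution. Proposition~\ref{prop:uniq} then gives existence and uniqueness for \eqref{eq:spde}, and shows that all limit points have the same law. Together with Corollary~\ref{cor:tight}, this proves the theorem.

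\subsection{Martingale problem}
For $\varphi\in\sE$, consider the processes
\begin{align}
\cM(t;\varphi)&:=(\varphi,\cZ(t))-(\varphi,\cZ^\ic)-\int_0^t(\cH\varphi,\cZ(s))\,ds,\label{eq:lin}\\
\mathcal L(t;\varphi)&:=\cM(t;\varphi)^2-\int_0^t(\varphi^2,\cZ(s)^2)\,ds.\label{eq:quad}
\end{align}
The following step is standard, and the construction of the noise is that of \cite{KS,BG}.

\begin{proposition}\label{prop:mp}
If \eqref{eq:lin} and \eqref{eq:quad} are martingales for every $\varphi\in\sE$, then $\cZ$ satisfies \eqref{eq:mild} for some white noise $\xi$ on an extension of the probability space.
\end{proposition}

\begin{proof}
We have $\Ex\sup_{t\le T}\cM(t;\varphi)^2\le c\nm\varphi^2$, so $\cM$ extends to all $\varphi\in L^2(\cT)$. By polarization, it defines a continuous orthogonal martingale measure with intensity $\cZ^2\,ds\,dy$. Take an independent white noise $\xi'$ and set
\[
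\xi(ds,dy):=\ind_{\cZ\ne0}\,\cZ^{-1}\cM(ds,dy)+\ind_{\cZ=0}\,\xi'(ds,dy).
\]
This is a continuous orthogonal martingale measure with intensity $ds\,dy$. By L\'evy's characterization it is a white noise \cite[Proposition~2.10]{Wal}. Also $\cM=\cZ\xi$, since $\ind_{\cZ=0}\cM$ has zero intensity.

For $\varphi=\phi_n$, \eqref{eq:lin} is a scalar linear equation, whose solution is
\[
(\phi_n,\cZ(t))=e^{\lambda_nt}(\phi_n,\cZ^\ic)+\int_0^t\!\!\int_\cT e^{\lambda_n(t-s)}\phi_n(y)\cZ(s,y)\,\xi(ds,dy).
\]
By the stochastic Fubini theorem, the right side is the inner product of $\phi_n$ with the right side of \eqref{eq:mild}. So for each $t>0$, \eqref{eq:mild} holds for almost every $x$. Both sides are continuous in $x$ in probability, by \eqref{eq:spec} and Proposition~\ref{prop:sg}(c). Hence it holds for every $x$.
\end{proof}

\subsection{Linear martingale problem}
Fix $\varphi\in\sE$, and take $\varphi_N$ from Lemma~\ref{lem:test}. By \eqref{eq:Z1} and the symmetry of $\bH_N$,
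\[
M_N(t):=\int_0^t(\varphi_N,dM(s))_N=(\varphi_N,Z_N(s))_N\Big|_{s=0}^{s=t}-\int_0^t(\bH_N\varphi_N,Z_N(s))_N\,ds .
\]
By Lemma~\ref{lem:test}, the right side converges in law to $\cM(t;\varphi)$, jointly with $Z_N$ and as a process in $t$. By Proposition~\ref{prop:mom}, it is bounded in every $L^p$. The martingale property therefore passes to the limit, and \eqref{eq:lin} is a martingale for the filtration of $\cZ$.

\subsection{Quadratic martingale problem}
By \eqref{eq:qv}, and since $w\varphi_N-\varphi\to0$ uniformly on $\T_N$,
\begin{equation}\label{eq:br}
\langle M_N\rangle(t)=\int_0^t\frac1N\sum_x\big(\varphi(x)^2+o(1)\big)Z_N(s,x)^2\,ds+R_N(\varphi^2),
\end{equation}
where
\[
R_N(f):=\int_0^t\frac1N\sum_xf(x)\chi(s,x)Z_N(s,x)^2\,ds .
\]
Here is the self-averaging estimate.

\begin{proposition}\label{prop:avg}
For every $f\in C(\cT)$ and $t\le T$, we have $\Ex|R_N(f)|\to0$.
\end{proposition}

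\begin{proof}
Since $\Ex|R_N(f)|\le c\nm f_\infty$ by Proposition~\ref{prop:mom}, we may assume that $f$ is smooth. Multiply \eqref{eq:Z2} by $N^{-2}f(x)$, sum over $x$, integrate in time, and move $\Delta_N$ onto $f$. This gives
\begin{align*}
R_N(f)={}&\frac1N\bigg[(f,Z_N(s)^2)_N\Big|_{s=0}^{s=t}-\int_0^t\frac1{2N}\sum_x(\Delta_Nf)\,Z_N^2\,ds-\int_0^t(f,d\widetilde M(s))_N\bigg]\\
&+\int_0^t\frac1N\sum_xo(1)\,fZ_N^2\,ds .
\end{align*}
The first two terms in the square brackets are bounded in $L^1$, by Proposition~\ref{prop:mom} and the boundedness of $\Delta_Nf$. By \eqref{eq:qv}, the third has second moment at most $c\int_0^t\frac1N\sum_x\Ex Z_N^4\,ds\le c$. The last term tends to zero in $L^1$.
\end{proof}

By \eqref{eq:br} and Proposition~\ref{prop:avg}, the martingale $M_N^2-\langle M_N\rangle$ converges to $\mathcal L(\cdot\,;\varphi)$ in finite-dimensional distributions, jointly with $Z_N$. At each time it is bounded in $L^2$. Hence \eqref{eq:quad} is a martingale. Proposition~\ref{prop:mp} now applies, and the proof of Theorem~\ref{thm:main} is complete.\qed

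\section{Proof of Corollary~\ref{cor:CT}}\label{s:cor}

Assumption~\ref{as:CT}(b), applied to single sites, gives $\max|a|\to0$ in probability. Together with Assumption~\ref{as:CT}(c), this shows that the step function $A_N(x):=\alpha_N((0,x])$ converges to $\cA$ uniformly on $[0,1]$, in probability. Here the atom at $0\in\cT$ is counted at $x=1$. Since
\[
\alpha_N(f)=f(1)A_N(1)-\int_0^1f'A_N\,dx,
\]
we get $\alpha_N\to\cA'$ in $H^{-1}$, in probability.

The unit ball of $H^1$ is precompact in $C(\cT)$. So weak convergence of finite positive measures implies convergence in $H^{-1}$. In case (b), \eqref{eq:split} therefore shows that Assumption~\ref{as:main} holds with $\mu=\cA'+v$, and Theorem~\ref{thm:main} applies. Part (a) is the case $v=0$.

We turn to (c), where $\cH$, $\sE$, $\cZ$ and $\cM$ all refer to $\mu=\cA'$. The speeds $1/(1-a)$ satisfy Assumption~\ref{as:main} with this $\mu$. So by Section~\ref{s:pf}, $\cM(\cdot\,;\varphi)$ is a martingale for every $\varphi\in\sE$.

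Return to the speeds $\ta$. Let $\bH_N^0$ be the operator \eqref{eq:HN} with $-a(Nx)$ in place of the factor $w(x)-1$. Its form is $B_N$ with $\alpha_N$ in place of $\mu_N$, so \eqref{eq:close} and Lemma~\ref{lem:test} hold for it. Since $\sE$ is dense in $H^1$, we can choose $\varphi\in\sE$ with $\varphi\ge2$. Let $\varphi_N$ be given by that lemma, so that $\varphi_N\ge1$ for large $N$. By \eqref{eq:Z1} and \eqref{eq:split},
\begin{equation}\label{eq:sub}
\begin{split}
X_N(t)&:=(\varphi_N,Z_N(s))_N\Big|_{s=0}^{s=t}-\int_0^t(\bH^0_N\varphi_N,Z_N(s))_N\,ds\\
&\phantom{:}=\int_0^t(\varphi_N,dM(s))_N+\kappa\int_0^tv_N\big(\varphi_NZ_N(s)\big)\,ds .
\end{split}
\end{equation}

By Skorokhod's representation, we may assume that $Z_N\to\cZ$ uniformly, almost surely. For a path $z$, let $\theta^\Lambda(z)$ be the first time that $z$ takes a value outside $(1/\Lambda,\Lambda)$, capped at $T$. The map $\Lambda\mapsto\theta^\Lambda(\cZ)$ is monotone. So we can fix a $\Lambda$ at which it is almost surely continuous, and large enough that $1/\Lambda<\cZ^\ic<\Lambda$. For $\Lambda'<\Lambda<\Lambda''$ and large $N$, we have $\theta^{\Lambda'}(\cZ)\le\theta^\Lambda(Z_N)\le\theta^{\Lambda''}(\cZ)$. Hence
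\[
\theta_N:=\theta^\Lambda(Z_N)\longrightarrow\theta:=\theta^\Lambda(\cZ)>0\quad\text{almost surely.}
\]
Up to and including time $\theta_N$, we have $Z_N\le\Lambda\ell/r$. So the variables $X_N(\theta_N)$ are uniformly bounded, and they converge to $\cM(\theta;\varphi)$. Optional stopping, applied to \eqref{eq:sub} and to $\cM$, gives
\[
\kappa\,\Lambda^{-1}v_N(\cT)\,\Ex\theta_N\le\Ex X_N(\theta_N)\longrightarrow\Ex\cM(\theta;\varphi)=0 .
\]
Since $\Ex\theta_N\to\Ex\theta>0$, we conclude that $v_N(\cT)\to0$. Equivalently, $\sum_{y\in\T}a(y)^2\to0$.\qed

\end{document}
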